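# A one-formula prior for the universality of AGM conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag, Gierasimczuk and Smets proved that every inductive problem solvable in the limit is solvable by AGM conditioning on a fixed plausibility order. We give a short, self-contained proof. Given any successful learner, we write down the rank of each state as a finite binary fraction. The verification uses the classical locking argument and one inequality, and needs no topology. Their topological characterization of solvability follows as a corollary.

## 1. Previous results and what is new

The main theorem of Baltag, Gierasimczuk and Smets [1, Theorem 3] is:

> Every solvable inductive problem is solvable by some AGM agent.

Theirs is the only proof of the general theorem that I know. It has five stages.

1. Locking sequences show that each answer is a countable union of locally closed sets (Lemmas 3 and 4).
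2. The algebra of constructible sets turns these unions into a partition (Proposition 3 and Theorem 2).
3. A recursion with four invariants refines the partition to a "pseudo-stratification" (Proposition 4).
4. Neighbourhoods of the cells define a relation. A minimal-cycle argument shows that it is acyclic, and it is then extended to a total order (Lemmas 1 and 2).
5. Conditioning on this order is shown to succeed (Lemma 5).

Topological characterizations like that of stage 1 are also due to de Brecht and Yamamoto [4] and to Genin and Kelly [5]. A short proof appears in [6, Theorem 1.2], but it does not produce a plausibility order. Universality for the special question "which state is the actual one?" is proved in [2].

The closest technical precedent is due to Jain, Kinber and Wiehagen [7]. They showed that initial segments of the rationals form a complete class for computable language identification under strong reductions. I owe the idea of coding a least locking sequence by a rational, using binary weights, to my recollection of their proof, which works with a learner in normal form. Their theorem concerns identifying one of countably many languages. Here the question is arbitrary, and one answer may contain uncountably many distinguishable states.

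**What is new** is a direct proof of the full theorem. List all finite data sequences as $\sigma_1,\sigma_2,\dots$, and let $\sigma_{n(s)}$ be the first one that locks the given learner at the state $s$. We show that

$$
r(s)=\sum_{\substack{i\le n(s)\\ \sigma_i\text{ true at }s}}2^{-i}
$$

is a successful prior, where lower rank means more plausible.

The learner needs no normal form. Of stage 1 we keep only the existence of locking sequences, an argument of Blum and Blum [3] that we reprove. Stages 2–4 disappear, and stage 5 becomes a comparison of two binary fractions. No cited result is used in any proof below.

## 2. Definitions

We use the setting of [1]. An *inductive problem* consists of:

- a set $S$ of *states*, of any cardinality;
- a countable family $\mathcal O$ of subsets of $S$, the *observations*;
- a partition $\Pi$ of $S$ into nonempty *answers*.

Write $A_s$ for the answer containing $s$.

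A *data sequence* $\sigma$ is a nonempty finite sequence of observations, and $[\sigma]$ is their intersection. We say that $\sigma$ is *true at* $s$ if $s\in[\sigma]$.

A *stream for* $s$ is an infinite sequence of observations, all containing $s$, such that every observation containing $s$ includes $[\sigma]$ for some initial segment $\sigma$. Inserting further observations containing $s$ into a stream for $s$ gives another stream for $s$. "Eventually" means "for all sufficiently long initial segments".

A state that belongs to no observation has no stream and lies in no $[\sigma]$. Such states affect neither the hypothesis nor the conclusion of the theorem, and can be ranked arbitrarily. We therefore assume that $\mathcal O$ covers $S$, and that $S\neq\emptyset$.

**Solvability.** A *learner* is any map $L$ from data sequences to $\Pi\cup\{?\}$. It *solves* the problem if, for every $s$ and every stream for $s$, eventually $L(\sigma)=A_s$. The problem is *solvable* if some learner solves it.

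In [1], an agent outputs a family of believed subsets of $S$, and succeeds if it eventually believes $A_s$. To obtain a learner, let $L(\sigma)$ be the believed answer if there is exactly one, and $?$ otherwise. This works for every successful agent that eventually stops believing incompatible answers, and so for all successful doxastic and standard agents of [1]. Some such consistency requirement is implicit in [1], since otherwise an agent could "solve" every problem by believing every nonempty set.

**AGM agents.** An *AGM agent* is given by a total preorder $\preceq$ on $S$, its *prior*. After $\sigma$, it believes $P\subseteq S$ if and only if

$$
\exists u\in[\sigma]\ \ \forall t\in[\sigma]\ \ (t\preceq u\Rightarrow t\in P).\tag{1}
$$

It solves the problem if, for every $s$ and every stream for $s$, it eventually believes $A_s$.

## 3. The theorem and its proof

For $r:S\to\mathbb Q$ and $E\subseteq S$, let $\operatorname{Min}_r E$ be the set of states of least rank in $E$. This set may be empty.

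**Theorem.** *For every solvable problem there is a function $r:S\to\mathbb Q$ such that, for every state $s$ and every stream for $s$, eventually*

$$
s\in\operatorname{Min}_r[\sigma]\subseteq A_s.\tag{2}
$$

*In particular, the AGM agent with prior $t\preceq u\iff r(t)\le r(u)$ solves the problem.*

**Proof.** Let $L$ solve the problem. Say that $\sigma$ *locks at* $s$ if $\sigma$ is true at $s$ and $L(\tau)=L(\sigma)$ for every extension $\tau$ of $\sigma$ that is true at $s$.

*Step 1: locking.* Fix a state $s$ and a stream $O_1,O_2,\dots$ for it. One exists because $\mathcal O$ is countable and covers $S$.

Some sequence locks at $s$. Otherwise, start with $O_1$ and extend it, by observations containing $s$, so that the value of $L$ changes. Append $O_2$, extend again so that the value changes, append $O_3$, and so on. This builds a stream for $s$ on which $L$ does not converge, a contradiction.

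If $\sigma$ locks at $s$, then $L(\sigma)=A_s$. Indeed, $\sigma$ followed by $O_1,O_2,\dots$ is a stream for $s$ on which $L$ converges to $L(\sigma)$.

*Step 2: the prior.* List all data sequences as $\sigma_1,\sigma_2,\dots$. Let $n(s)$ be the least $n$ such that $\sigma_n$ locks at $s$, and put

$$
F(s)=\{i\le n(s): s\in[\sigma_i]\},\qquad r(s)=\sum_{i\in F(s)}2^{-i}.
$$

*Step 3: verification.* Fix $s$ and let $n=n(s)$. For each $i\in F(s)$ with $i<n$, the sequence $\sigma_i$ is true at $s$ but does not lock there. So it has an extension $\tau_i$, true at $s$, with $L(\tau_i)\ne L(\sigma_i)$. Put $\tau_n=\sigma_n$ and

$$
U=\bigcap_{i\in F(s)}[\tau_i].
$$

Let $t\in U$ and $m=n(t)$. Every $\sigma_i$ with $i\in F(s)$ is true at $t$. Hence $F(t)$ contains every member of $F(s)$ below $m$, as well as $m$ itself.

- If $m=n$, then $r(t)\ge r(s)$, and $A_t=L(\sigma_n)=A_s$ by Step 1.
- If $m\ne n$, then $m\notin F(s)$. Otherwise $\tau_m$, which is true at $t$, would show that $\sigma_m$ does not lock at $t$. Since $F(s)$ is finite,
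$$
r(t)-r(s)\ \ge\ 2^{-m}-\sum_{i\in F(s),\ i>m}2^{-i}\ >\ 0.
$$

Thus $s$ has least rank in $U$, and every state of that rank in $U$ lies in $A_s$. Now $U$ is a finite intersection of observations containing $s$. So on every stream for $s$ we eventually have $s\in[\sigma]\subseteq U$, which gives (2). Taking $u=s$ in (1), the agent eventually believes $A_s$. ∎

This completes the proof of the main theorem of [1].

## 4. Two complements

Neither result in this section is needed for the theorem.

### The topological characterization

In [1], the characterization of solvability is a step toward universality. Here it can be read off from the prior. Give $S$ the topology generated by $\mathcal O$, which we still assume covers $S$. A set is *locally closed* if it is a difference of two open sets.

**Corollary** (containing [1, Theorem 2]). *The following are equivalent.*

- *(a) The problem is solvable.*
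- *(b) There is $r:S\to\mathbb Q$ such that every set $\{r\ge q\}$ is open, and states of equal rank have the same answer.*
- *(c) $\Pi$ is refined by a countable partition into locally closed sets.*
- *(d) $\Pi$ is countable, and each answer is a countable union of locally closed sets.*

**Proof.** (a)⇒(b). Take $r$ from the proof above. By Step 3, $r\ge r(s)$ on a neighbourhood of each $s$, so $\{r\ge q\}$ is open. Finite binary expansions are unique. Hence $r(s)$ determines $F(s)$, then $n(s)=\max F(s)$, and then $A_s=L(\sigma_{n(s)})$.

(b)⇒(c). The set $\{r>q\}=\bigcup_{q'>q}\{r\ge q'\}$ is open. So the nonempty level sets $\{r\ge q\}\setminus\{r>q\}$ form the required partition.

(c)⇒(d) is immediate.

(d)⇒(a). This is the usual learning by enumeration, as in [1, 6]. Write $S=\bigcup_{i\ge1}(U_i\setminus V_i)$, where $U_i$ and $V_i$ are open and $U_i\setminus V_i$ is contained in an answer $B_i$. Let $L(\sigma)=B_i$ for the least $i$ with $[\sigma]\subseteq U_i$ and $[\sigma]\not\subseteq V_i$. If there is no such $i$, let $L(\sigma)={?}$.

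Fix a stream for $s$. For an open set $W$, the inclusion $[\sigma]\subseteq W$ eventually holds if $s\in W$, and never holds if $s\notin W$. Let $k$ be least with $s\in U_k\setminus V_k$. Applying this observation to the finitely many sets $U_i,V_i$ with $i\le k$ shows that eventually $L(\sigma)=B_k=A_s$. ∎

The open set $\{r\ge q\}$ contains the level set of $q$ and misses all lower ones. So the level sets also form a "linearly separated" refinement of $\Pi$, which is the object that stages 2–4 of [1] are designed to construct.

### The rationals are needed

Ranks in a well-order do not suffice [1, Proposition 2]. Applying the same reasoning to rational rays, as in the complete class of [7], shows more.

**Proposition.** *If the theorem holds with $\mathbb Q$ replaced by a linear order $\Lambda$, then $\mathbb Q$ embeds in $\Lambda$.*

**Proof.** Take $S=\mathbb Q$, with the rays $[q,\infty)$ for $q\in\mathbb Q$ as observations and the singletons as answers. On any stream for $q$, eventually $[\sigma]=[q,\infty)$. So $L(\sigma)=\{\min[\sigma]\}$ solves the problem.

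Let $\preceq$ be any successful prior. The constant sequence with value $[q,\infty)$ is a stream for $q$, so (1) holds with $[\sigma]=[q,\infty)$ and $P=\{q\}$. By reflexivity, the witness $u$ must be $q$. By totality, $q\prec t$ for every $t>q$. Any ranking $\mathbb Q\to\Lambda$ that induces $\preceq$ is therefore strictly increasing. ∎
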